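# A Short Completeness Proof for a Calculus Generating Ground Explanations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Echenim and Peltier introduced a variant of superposition that derives the consequences of a clause set over distinguished constants, called abducibles. We give a short proof of its refutational and deductive completeness in the presence of redundancy elimination. The abducibles form an initial segment of the term ordering, so the variables that stand for them can be treated by the textbook lifting argument. The only external result we need is the completeness of ground superposition. The original proof uses two properties of redundancy that the printed definition does not guarantee, and we show that its completeness statements are false under that definition. We add these two properties to the definition and place no further restriction on the clause sets.

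## 1 Introduction

When a verification condition cannot be proved, one would like to know which additional hypotheses would make it provable. If the hypotheses are equations and disequations over a set $\mathcal A$ of constants, this amounts to finding the *$\mathcal A$-implicates* of a clause set, i.e., the ground clauses over $\mathcal A$ that it entails. Superposition does not find them: it derives nothing from $f(a)\not\simeq f(b)$, which entails $a\not\simeq b$. The calculus $\mathcal{SP}_{\mathcal A}$ of Echenim and Peltier [5] first turns this clause into

$$y\not\simeq a\vee z\not\simeq b\vee f(y)\not\simeq f(z).$$

It can then unify $y$ with $z$ and obtain $a\not\simeq b$. The main result of [5] is that this method is complete: a saturated set without the empty clause is satisfiable (Theorem 31), and its clauses over $\mathcal A$ yield all of its $\mathcal A$-implicates (Proposition 34 and Theorem 37).

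The proof in [5] fixes an interpretation of the abducibles and projects the saturated set onto a set of non-ground clauses, by instantiating some variables, normalizing constants and deleting literals. Most of the effort goes into comparing unifiers and constraints before and after this projection. We use no projection. We let the variables that stand for abducibles range over *all* of $\mathcal A$, whatever their constraints say, and we keep the resulting ground instances unchanged. Rewriting an abducible into a smaller term produces an abducible, so inferences at these variables are redundant for the usual reason. The remaining inferences either lift directly or involve only clauses over $\mathcal A$. Both forms of completeness follow from this one argument.

The statements of [5] need a correction first, because they are false under the printed definition of redundancy (Example 6). We prove them with two conditions added to that definition, both of which the original proof takes for granted.

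Several ingredients are borrowed. Fixing a background model and applying ground superposition to a restricted set of instances is the method of hierarchic superposition [2, 3], where the background terms have sorts of their own. Our groundings correspond to the simple substitutions used there, and the lifting argument is that of Bachmair and Ganzinger [1]. Echenim and Peltier later proved completeness for a different calculus, based on constrained clauses and a dedicated unification procedure [6]. Its ordering requires comparisons to hold under every identification of abducibles, which is also the idea behind our condition (R2).

**Outline.** Sections 2 and 3 contain the definitions and the counterexample. Section 4 contains the entire completeness proof, and Section 5 applies it to the generation of explanations.

## 2 Preliminaries

A clause is a finite multiset of literals $s\bowtie t$, where $\bowtie$ is $\simeq$ or $\not\simeq$ and the two sides are unordered. The empty clause is $\Box$. Premises of an inference are variable-disjoint, and most general unifiers (mgus) are idempotent.

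We fix a well-founded ordering $\prec$ on terms that is total on ground terms, is stable under contexts and substitutions, and contains the proper subterm relation. Literals $s\simeq t$ and $s\not\simeq t$ are compared as the multisets $\{s,t\}$ and $\{s,s,t,t\}$, and clauses as multisets of literals. The calculus $\mathcal{SP}$ has the following rules.

| Rule | Inference |
|---|---|
| Superposition, Paramodulation | $\dfrac{C\vee l[u']\bowtie r\qquad D\vee u\simeq t}{(C\vee D\vee l[t]\bowtie r)\mu}$ |
| Reflection | $\dfrac{C\vee u\not\simeq u'}{C\mu}$ |
| Equational Factoring | $\dfrac{C\vee u'\simeq t'\vee u\simeq t}{(C\vee u\simeq t'\vee t\not\simeq t')\mu}$ |

Here $\mu$ is the mgu of $u$ and $u'$, and $u'$ is not a variable in the binary rule. The *ordering conditions* are the non-strict ones adopted in [5]. The last displayed literal of each premise must be maximal in it after applying $\mu$, and we require $u\mu\not\prec t\mu$ and $l[u']\mu\not\prec r\mu$ wherever these terms occur. The first premise is the *main premise*, and the second, if any, is the *side premise*.

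Call a ground inference *strict* if it meets those of the following conditions that apply to its rule: $t\prec u$; every literal of $D$ is smaller than $u\simeq t$; the side premise is smaller than the main premise. Inspection of the rules shows:

> $(\dagger)$ The conclusion of a strict inference is obtained from the main premise by replacing a maximal literal with zero or more smaller literals.

**Theorem 1 (Bachmair and Ganzinger [1]; see [4] for the ground formulation)** *Let $N$ be a set of ground clauses with $\Box\notin N$. If the conclusion of every strict inference from $N$ follows from the clauses of $N$ that are smaller than its main premise, then $N$ is satisfiable.*

## 3 A calculus for abducible constants

The notions of this section come from [5]. We point out where we complete or amend them.

### 3.1 Abstraction

Let $\mathcal A$ be a nonempty set of constants, the *abducibles*. Variables are divided into *ordinary* variables, forming $\mathcal V$, and *abducible* variables, forming $\mathcal V_{\mathcal A}$. Renamings respect this division.

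**Definition 2** An *$\mathcal A$-literal* has both sides in $\mathcal A\cup\mathcal V_{\mathcal A}$. An *$\mathcal A$-clause* is a possibly empty clause of $\mathcal A$-literals. Deleting the $\mathcal A$-literals of a clause $C$ leaves $\overline\Delta(C)$.

A term or literal is *abstracted* if no abducible occurs in it, and a clause $C$ is *abstracted* if all literals of $\overline\Delta(C)$ are. A substitution is *$\mathcal A$-compliant* if its values are abstracted and it maps $\mathcal V_{\mathcal A}$ into itself. ◊

Such substitutions are closed under composition, and they map abstracted clauses to abstracted clauses.

**Definition 3** A *constraint* is a literal $y\not\simeq a$ with $y\in\mathcal V_{\mathcal A}$ and $a\in\mathcal A$. For each variable $y$ that has a constraint in $C$, the substitution $\nu_C$ maps $y$ to the least $a$ such that $y\not\simeq a$ is a constraint of $C$. The clause $C$ is *$\mathcal V_{\mathcal A}$-stable* if each of its abducible variables has a constraint in it. We write $S_\nu=\{C\nu_C\mid C\in S\}$. ◊

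The clauses $C$ and $C\nu_C$ are logically equivalent.

### 3.2 Definition of the calculus

Let $a_0$ be the least abducible, and let $t_{\downarrow\mathcal A}$ be $t$ with every abducible replaced by $a_0$. We need only two consequences of the assumptions on $\prec$ in [5, Definition 17]:

- **(O1)** Every abducible is smaller than every non-variable term outside $\mathcal A$.
- **(O2)** For ground terms, $s_{\downarrow\mathcal A}\prec t_{\downarrow\mathcal A}$ implies $s\prec t$.

Let $\gamma_0$ map all abducible variables to $a_0$. We write $s\prec_{\mathcal A}t$ if $s\gamma_0\prec t\gamma_0$, except that abducible variables are left incomparable with abducibles. This ordering is extended to literals by the multiset construction of Section 2.¹

**Definition 4** The calculus $\mathcal{SP}_{\mathcal A}$ consists of the rules of $\mathcal{SP}$, with $\prec_{\mathcal A}$ in the ordering conditions and with $\mathcal A$-compliant mgus only. It also has the rule of *$\mathcal A$-reduction*, which derives $C\nu_C$ from an $\mathcal A$-clause $C$ with $\nu_C\neq\mathrm{id}$.

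A clause is *variable-eligible* if it has a $\prec_{\mathcal A}$-maximal literal $x\simeq t$ with $x\in\mathcal V$ and $x\not\preceq_{\mathcal A}t$. ◊

Since $\prec$ is contained in $\prec_{\mathcal A}$, such a clause is variable-eligible in the sense of [5] for either ordering.

¹ In [5], $\prec_{\mathcal A}$ is spelled out only for abstracted terms. One cannot extend it by letting $y\prec_{\mathcal A}b$ for $y\in\mathcal V_{\mathcal A}$ and an abducible $b\succ a_0$, nor by comparing whole literals through their $\gamma_0$-instances. Either choice would block the only inference from the unsatisfiable clause $y\not\simeq b\vee x\not\simeq y$, where $x\in\mathcal V$. Extensions that compare fewer pairs than ours allow more inferences, so our result covers them.

### 3.3 Redundancy elimination

Given an interpretation $I$ and a ground term or clause $e$, we obtain $e_{\|I}$ by replacing each abducible with the least abducible that has the same value in $I$. Thus $e_{\|I}\preceq e$, and both have the same value in $I$.

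**Definition 5** A *justification* of a ground clause $K$ in $S$ is a set $W$ of ground instances of clauses of $S_\nu$, all smaller than $K$, such that $W\models K$ and:

- **(R1)** if $K$ is an $\mathcal A$-clause, then $W\subseteq S_\nu$;
- **(R2)** every interpretation $I$ that falsifies $K$ falsifies some $D\in W$ with $\overline\Delta(D)_{\|I}\preceq\overline\Delta(K)_{\|I}$.

A clause $C$ is *$\mathcal A$-redundant* in $S$ if every ground instance of $C\nu_C$ has a justification in $S$ or is an $\mathcal A$-clause of $S\setminus\{C\}$. We denote by $S^+$ the set of clauses that belong to $S$ or are $\mathcal A$-redundant in $S$. The set $S$ is *$\mathcal A$-saturated* if $S^+$ contains the conclusion of every $\mathcal{SP}_{\mathcal A}$-inference from $S$. ◊

Without (R1) and (R2), this is [5, Definition 20].² The last two paragraphs of the proof of [5, Lemma 30] use both conditions. They assert that a redundant $\mathcal A$-clause follows from $\mathcal A$-clauses of $S$, and that the clauses of a justification remain smaller after applying $\overline\Delta$ and $\|I$. Neither assertion follows from the printed definition.

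**Example 6** Let $\mathcal A=\{a,b\}$ with $a\prec b$, let $x\in\mathcal V$ and $y\in\mathcal V_{\mathcal A}$, and consider

$$\begin{aligned}
C_1&= a\not\simeq b\vee y\not\simeq b\vee f(x,y)\not\simeq f(x,x)\vee f(y,x)\not\simeq f(x,x),\\
C_2&= a\not\simeq b\vee y\not\simeq b\vee x\not\simeq y\vee x\not\simeq y.
\end{aligned}$$

Both clauses are abstracted, $\mathcal V_{\mathcal A}$-stable, not variable-eligible, and equivalent to $a\not\simeq b$. The only inferences from $C_i$ are Reflections with mgu $\{x\mapsto y\}$. Their conclusion $E_i$ satisfies

$$\begin{aligned}
E_1\nu_{E_1}&=a\not\simeq b\vee b\not\simeq b\vee f(b,b)\not\simeq f(b,b),\\
E_2\nu_{E_2}&=a\not\simeq b\vee b\not\simeq b\vee b\not\simeq b.
\end{aligned}$$

The instance $C_i\nu_{C_i}\{x\mapsto a\}$ is smaller than $E_i\nu_{E_i}$ and entails it, both being equivalent to $a\not\simeq b$. Under the printed definition, $\{C_i\}$ is therefore saturated, although it contains no $\mathcal A$-clause. This contradicts Proposition 34 and Theorem 37 of [5]. Only (R2) is violated for $i=1$, and only (R1) for $i=2$, so neither condition can be omitted.

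Now add $b\simeq a$ to $\{C_1\}$. The $\mathcal A$-literals of $C_1$ are not maximal, so the only new conclusion is the tautology $a\simeq a$. The resulting set is unsatisfiable, is saturated under the printed definition, and does not contain $\Box$. This contradicts Theorem 31 of [5].

The two conditions do not affect tautology deletion or redundancy among $\mathcal A$-clauses. When $K$ is not an $\mathcal A$-clause, they hold as soon as $D_{\|I}\preceq K_{\|I}$ for all $D\in W$ and all $I$. This includes proper subsumption, and demodulation whose ordering conditions do not depend on which abducibles occur.

## 4 Completeness of the calculus

Throughout this section, $S$ is an $\mathcal A$-saturated set of abstracted, $\mathcal V_{\mathcal A}$-stable clauses, and $T$ is the set of ground $\mathcal A$-clauses in $S$.

**Definition 7** A *grounding* is a substitution that maps every ordinary variable to a ground term and every abducible variable to an abducible. We let $G=\{C\theta\mid C\in S,\ \theta\text{ a grounding}\}$. ◊

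By $\mathcal V_{\mathcal A}$-stability, $G$ contains all ground instances of $S_\nu$. By (O1), ground $\mathcal A$-literals are smaller than all other ground literals. Hence a ground clause below a ground $\mathcal A$-clause is an $\mathcal A$-clause, and $\overline\Delta(D)\prec\overline\Delta(K)$ implies $D\prec K$ for ground $D$ and $K$. Finally, a false constraint fixes the value of its variable, so for every grounding $\theta$:

> $(\ddagger)$ If $I$ falsifies $C\theta$, then $(C\nu_C\theta)_{\|I}=(C\theta)_{\|I}$, and $I$ falsifies $C\nu_C\theta$.

We first check that unification, the ordering and redundancy are compatible with groundings.

**Proposition 8** *Let $\theta$ be a grounding.*

1. *Abstracted terms $u,u'$ with $u\theta=u'\theta$ have an $\mathcal A$-compliant mgu $\mu$, and $\mu\theta=\theta$.*
2. *For abstracted terms, $s\prec_{\mathcal A}t$ implies $s\theta\prec t\theta$.*
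3. *If $C$ is abstracted, $L\in\overline\Delta(C)$ and $L\theta$ is maximal in $C\theta$, then $L$ is $\prec_{\mathcal A}$-maximal in $C$.*

Proof. (1) Run the usual unification algorithm, eliminating the ordinary variable whenever variables of different kinds meet. All equations encountered are between abstracted terms and are solved by $\theta$, so an abducible variable can only meet a variable. Every binding is therefore $\mathcal A$-compliant, and $\mu\theta=\theta$ by idempotence.

(2) Let $x\theta_0=(x\theta)_{\downarrow\mathcal A}$ for all $x$. Then $(s\theta)_{\downarrow\mathcal A}=s\gamma_0\theta_0\prec t\gamma_0\theta_0=(t\theta)_{\downarrow\mathcal A}$, and (O2) applies.

(3) By (2), $L$ is below no abstracted literal of $C$. Nor is it below an $\mathcal A$-literal: it has a side $s\notin\mathcal A\cup\mathcal V_{\mathcal A}$, and $s\gamma_0\preceq a$ holds for no abducible $a$. ■

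**Proposition 9** *Let $E\in S^+$ and let $\theta$ be a grounding. An interpretation $M$ that falsifies $E\theta$ also falsifies some $D\in G$ with $\overline\Delta(D)\preceq\overline\Delta(E\theta)$.*

Proof. If $E\in S$, take $D=E\theta$. Otherwise consider $K=E\nu_E\theta$, which is false in $M$ by $(\ddagger)$. If $K$ is an $\mathcal A$-clause of $S$, take $D=K$. If not, (R2) and $(\ddagger)$ give $B\in S$ and a grounding $\tau$ such that $M$ falsifies $B\tau$ and

$$\overline\Delta(B\tau)_{\|M}\preceq\overline\Delta(K)_{\|M}=\overline\Delta(E\theta)_{\|M}\preceq\overline\Delta(E\theta).$$

Let $x\tau'=(x\tau)_{\|M}$ for all $x$. Then $D=B\tau'$ is in $G$ and false in $M$. Since $B$ is abstracted, $\overline\Delta(D)=\overline\Delta(B\tau)_{\|M}$. ■

The next lemma is the core of the proof.

**Lemma 10** *If $I$ satisfies every $\mathcal A$-clause of $G$, then $S$ has a model that satisfies the same ground $\mathcal A$-literals as $I$.*

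Proof. Let $U$ be the set of ground $\mathcal A$-clauses true in $I$, and let $N=G\cup U$. A model of $N$ agrees with $I$ on ground $\mathcal A$-literals. Its restriction to the values of ground terms satisfies $S_\nu$, and hence $S$. So it suffices to show that Theorem 1 applies to $N$.

Every $\mathcal A$-clause of $N$ is in $U$; in particular, $\Box\notin N$. Consider a strict inference from $N$ with main premise $K$ and conclusion $K'$. Let $M$ satisfy all clauses of $N$ smaller than $K$, which include the side premise. We show that $M\models K'$.

*Case 1: $K$ is an $\mathcal A$-clause.* The side premise and $K'$ are smaller, so they are $\mathcal A$-clauses too. The premises are then in $U$, and so is their consequence $K'$. As $K'\prec K$, we have $M\models K'$.

In the other cases, $K=C\theta$ for some $C\in S$ and some grounding $\theta$.

*Case 2: the inference rewrites $u$ into $t$ at or below an occurrence of a variable $x$ of $C$.* Obtain $\theta'$ from $\theta$ by performing this replacement in $x\theta$. Then $\theta'$ is a grounding: if $x\in\mathcal V_{\mathcal A}$, then $t\prec u=x\theta\in\mathcal A$, so $t\in\mathcal A$ by (O1). Thus $C\theta'$ is in $G$ and smaller than $K$, and $M$ satisfies it. If $M\models u\simeq t$, then $M$ also satisfies $K$, hence both premises, hence $K'$. Otherwise $M$ satisfies another literal of the side premise, and this literal occurs in $K'$.

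*Case 3: all other inferences.* The maximal literal of $K$ is not an $\mathcal A$-literal. Neither is the second equation used by the inference, if there is one. Indeed, in a binary inference one of its sides is an instance of a non-variable abstracted subterm of $C$, and in a factoring it shares the larger side of the maximal literal. So the side premise, if any, can be written $C'\theta$ with $C'\in S$, and all the literals acted upon are instances of abstracted literals.

By Proposition 8(1), the terms to be unified have an $\mathcal A$-compliant mgu $\mu$ with $\mu\theta=\theta$. Parts (2) and (3), applied to $C\mu$ and $C'\mu$, give the ordering conditions. The same rule of $\mathcal{SP}_{\mathcal A}$ therefore derives a clause $E\in S^+$ with $E\theta=K'$. If $M$ falsified $K'$, then by Proposition 9 and $(\dagger)$ it would falsify some $D\in G$ with

$$\overline\Delta(D)\preceq\overline\Delta(K')\prec\overline\Delta(K).$$

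This would give $D\prec K$, contrary to the choice of $M$. ■

It remains to relate the hypothesis of Lemma 10 to $T$.

**Lemma 11**

1. *If $\Box\notin S$, then $T$ is satisfiable.*
2. *If no clause of $S$ is variable-eligible, then $T$ entails every $\mathcal A$-clause of $G$.*

Proof. We first show the following by induction on $K$:

> $(*)$ Every ground $\mathcal A$-clause $K\in S^+$ follows from the clauses $D\in T$ with $D\preceq K$.

This is clear if $K\in S$. Otherwise, by (R1), $K$ follows from smaller ground $\mathcal A$-clauses $C\nu_C$ with $C\in S$. Each of them equals $C$ or is derived from $C$ by $\mathcal A$-reduction. It is thus in $S^+$, and the induction hypothesis applies.

(1) A strict inference from $T$ is an $\mathcal{SP}_{\mathcal A}$-inference. Its conclusion is a ground $\mathcal A$-clause of $S^+$ smaller than the main premise. By $(*)$, Theorem 1 applies to $T$.

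(2) Suppose that a model $I$ of $T$ falsifies an $\mathcal A$-clause $C\theta$, where $C\in S^+$ and $\theta$ is a grounding. Choose $C$ with as few literals as possible. By $(\ddagger)$ and $(*)$, $C\nu_C\theta\notin S^+$. Hence $C$ is neither $\mathcal A$-redundant nor an $\mathcal A$-clause of $S$. So $C$ belongs to $S$ and contains an ordinary variable $x$.

All terms of $C$ are variables or abducibles, and no such term is above a variable for $\prec_{\mathcal A}$. A literal that is maximal among those containing $x$ is therefore maximal in $C$. Since $C$ is abstracted, this literal is $x\bowtie z$ for some variable $z$. It cannot be positive, because $C\theta$ would be true if $z=x$, and $C$ would be variable-eligible if $z\neq x$. Thus $C=C'\vee x\not\simeq z$.

The mgu $\{x\mapsto z\}$ is $\mathcal A$-compliant, and $z\not\simeq z$ is maximal after applying it, again because no term of the clause is above $z$. Reflection therefore derives the shorter clause $E=C'\{x\mapsto z\}\in S^+$. Since $I\models x\theta\simeq z\theta$, the $\mathcal A$-clause $E\theta$ is false in $I$, contrary to the choice of $C$. ■

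We can now conclude. The two parts of the following theorem are Theorem 31 and Proposition 34 of [5], with redundancy as in Definition 5.

**Theorem 12** *Let $S$ be an $\mathcal A$-saturated set of abstracted, $\mathcal V_{\mathcal A}$-stable clauses, none of which is variable-eligible.*

1. *If $\Box\notin S$, then $S$ is satisfiable.*
2. *Every $\mathcal A$-implicate of $S$ follows from the set $T$ of ground $\mathcal A$-clauses in $S$.*

Proof. By Lemmas 11(2) and 10, every model of $T$ agrees with some model of $S$ on all ground $\mathcal A$-literals. This gives (2), and together with Lemma 11(1) it gives (1). ■

## 5 Generating explanations

Let $S'$ be a set of clauses without abducible variables. To *abstract* it, replace each occurrence of an abducible $a$ outside the $\mathcal A$-literals by a fresh $y\in\mathcal V_{\mathcal A}$, and add the constraint $y\not\simeq a$ to the clause. The result is equivalent to $S'$.

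**Proposition 13** *Every clause derivable from the abstraction of $S'$ by $\mathcal{SP}_{\mathcal A}$ is abstracted and $\mathcal V_{\mathcal A}$-stable.*

Proof. Initially, all clauses are $\mathcal V_{\mathcal A}$-stable, and each literal is abstracted, a ground $\mathcal A$-literal, or a constraint. We check that this remains true. It does for $\mathcal A$-reduction, which produces a ground $\mathcal A$-clause.

In the other rules, compliance forces the unified terms to be both abstracted or to be the same abducible. The sides of a positive literal are both abstracted or both abducibles. Hence only literals of the three kinds are produced, no constraint is removed, and rewriting a constraint changes only its constant. Each variable of the conclusion occurs in a premise and is fixed by the mgu, so each abducible variable still has a constraint. ■

Call $S$ a *saturation* of $S'$ if it is an $\mathcal A$-saturated set of abstracted, $\mathcal V_{\mathcal A}$-stable clauses equivalent to $S'$. The closure of the abstraction of $S'$ under $\mathcal{SP}_{\mathcal A}$ is one. So is any $\mathcal A$-saturated limit of a derivation that also deletes $\mathcal A$-redundant clauses, since justifications consist of smaller clauses and $\prec$ is well-founded.

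Let $Eq_{\mathcal A}$ consist of the instances over $\mathcal A$ of reflexivity, symmetry and transitivity. The procedure Explain of [5] computes a saturation $S$, takes the set $T$ of its ground $\mathcal A$-clauses, and returns the closure $R$ of $T\cup Eq_{\mathcal A}$ under resolution and factoring.

The next theorem corresponds to [5, Theorem 37]. Its hypothesis on variable-eligible clauses is inherited there from Theorem 31, and the set $\{x\simeq x'\}$ shows that it is needed. The resolution argument is the propositional case of Lee's theorem [7].

**Theorem 14** *Let $S$ be a saturation of $S'$ without variable-eligible clauses. Every clause of $R$ is an $\mathcal A$-implicate of $S'$, and every non-tautological $\mathcal A$-implicate $C$ of $S'$ is entailed by a single clause of $R$.*

Proof. The first claim is the soundness of resolution. For the second, view the equations over $\mathcal A$ as propositional atoms, and suppose that no clause of $R$ has all its literals in $C$. The partial assignment that makes the literals of $C$ false then falsifies no clause of $R$. Extend it to a maximal partial assignment with this property, using Zorn's lemma if $\mathcal A$ is infinite.

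If an atom remained unassigned, each of its two values would falsify a clause of $R$. Factoring these clauses and resolving on the atom would give a clause of $R$ that is already falsified. So the assignment is total and satisfies $R$. As it satisfies $Eq_{\mathcal A}$, it defines an equivalence relation on $\mathcal A$, and thereby an interpretation that satisfies $T$ and falsifies $C$. This contradicts Theorem 12(2). ■

## 6 Discussion

We have derived the completeness of $\mathcal{SP}_{\mathcal A}$ from that of ground superposition by lifting alone. In Lemma 10, the ground conclusion is exactly an instance of the lifted conclusion. This removes the need for the correspondence between mgus in [5, Lemma 22], for the analysis of unification classes in [5, Proposition 24 and Lemma 25], and for the tracking of constraints through inferences in [5, Lemmas 16 and 30]. Deductive completeness comes from the same model as refutational completeness, so no refutation has to be transformed either.

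The proof also isolates the role of variable-eligible clauses, which matter only in Lemma 11(2). By Lemma 10, even when such clauses are present, every $\mathcal A$-implicate follows from the $\mathcal A$-clauses of $G$. These are obtained by instantiating over $\mathcal A$ the clauses of $S$ that contain only variables and abducibles.

We have not considered the separate termination theorem of [5, Section 6], and we make no claim about it under the amended definition of redundancy.
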